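# The off-diagonal pointwise Weyl law without microlocal analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canzani and Hanin proved that the remainder in the two-point Weyl law is $o(\lambda^{n-1})$ near a non self-focal point. We give a short proof from the classical short-time Hadamard parametrix, integration by parts and the Cauchy–Schwarz inequality. The key observation is that the geodesic loops of bounded length at such a point sweep out a compact set of zero volume. An ordinary cutoff function on the manifold can therefore replace the microlocal partition of unity.

## 1. Introduction

Let $M$ be a compact smooth Riemannian manifold without boundary, of dimension $n\ge2$, with distance $d$ and Laplacian $\Delta\ge0$. Put $P=\sqrt\Delta$, and let $(\varphi_j)$ be a real orthonormal basis of $L^2(M)$ with $P\varphi_j=\lambda_j\varphi_j$. For nearby $x,y$, set
$$
R(x,y,\lambda)=\sum_{\lambda_j\le\lambda}\varphi_j(x)\varphi_j(y)-\frac1{(2\pi)^n}\int_{\xi\in\mathbb R^n,\ |\xi|\le\lambda}e^{i\,d(x,y)\xi_1}\,d\xi .
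$$
This is the remainder of [CH1], written in an orthonormal basis whose first vector points along $\exp_y^{-1}x$. A point $x_0$ is *non self-focal* if
$$
\mathcal L=\{\omega\in S_{x_0}M:\ \exp_{x_0}(t\omega)=x_0\text{ for some }t>0\}
$$
has measure zero in the unit sphere $S_{x_0}M$.

**Theorem** (Canzani–Hanin [CH1, Theorem 1]). *If $x_0$ is non self-focal, then*
$$
\lambda^{1-n}R(x,y,\lambda)\to0\qquad\text{as }(x,y,\lambda)\to(x_0,x_0,\infty).
$$
*Thus, for every non-negative function $r_\lambda\to0$,*
$$
\sup_{x,y\in B(x_0,r_\lambda)}|R(x,y,\lambda)|=o(\lambda^{n-1}).
$$

### Previous results

The pointwise Weyl law with remainder $O(\lambda^{n-1})$ is due to Avakumović, Levitan and Hörmander; see [H1]. Safarov [Sa] and Sogge–Zelditch [SZ] proved the theorem for $x=y$. The proof of the full theorem in [CH1] uses:

- a Fourier integral parametrix for $e^{-itP}$ with a global phase function;
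- a pseudodifferential partition of the identity with vanishing subprincipal symbols, together with propagation of singularities;
- a two-term stationary phase expansion;
- a microlocalized version of the on-diagonal theorem, quoted from [SZ];
- two Fourier Tauberian theorems.

Derivatives of $R$ were treated in [CH2] by the same method. Canzani and Galkowski [CG] recovered the theorem from more general quantitative results, using semiclassical geodesic beams. For manifolds without conjugate points, Keeler [K] gained a logarithm by following Bérard's use of the Hadamard parametrix on the universal cover. That route is not available in the presence of conjugate points.

### What is new

The contribution of this paper is the proof. It uses none of the five ingredients above and assumes no form of Weyl's law, so it also reproves the on-diagonal theorem. Beyond standard Fourier analysis and Sobolev embedding, its only analytic input is Hadamard's parametrix below the injectivity radius. The short construction of that parametrix is included in the appendix.

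The main step is Lemma 3. Shortly after leaving its source, a normalized spherical wave is a *bounded function*. It therefore has little $L^2$ mass near the null set swept out by the loops. The rest of the wave cannot return, because a certain length function on broken geodesics has no critical point. To my knowledge this argument is new. The passage to the sharp spectral cutoff then needs only density and positivity.

Some ideas are borrowed. Splitting into a small part and a non-returning part goes back to Duistermaat–Guillemin, Ivrii and [SZ], where it is done in phase space. Colin de Verdière composed short-time kernels along broken geodesics in his proof of the trace formula; see [CdV]. Lemmas 1 and 2 are standard in substance (compare [K] and [So1, Lemma 5.1.3]), and we prove them.

## 2. Notation and the Hadamard parametrix

Throughout, $\lambda\ge1$ and $\delta$ is half the injectivity radius. Bounds $O(\cdot)$ are uniform in $x,y,\lambda$. The symbols $o(\cdot)$ and $\limsup$ always refer to $(x,y,\lambda)\to(x_0,x_0,\infty)$. We write
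$$
\hat f(t)=\int e^{-its}f(s)\,ds,\qquad \|f\|=\sup_s\,(1+|s|)^{n+1}|f(s)|.
$$
For an open interval $I$, let $\mathcal S(I)$ be the space of Schwartz functions $f$ on $\mathbb R$ with $\hat f\in C_c^\infty(I)$.

For a bounded function $f$ that decreases rapidly at $-\infty$, consider the kernel of $f(\lambda-P)$ and its Euclidean model:
$$
K_f(x,y)=\sum_j f(\lambda-\lambda_j)\varphi_j(x)\varphi_j(y),\qquad
K_f^0(x,y)=\frac1{(2\pi)^n}\int_{\mathbb R^n} f(\lambda-|\xi|)\,e^{i\,d(x,y)\xi_1}d\xi .
$$
Then $R=K_H-K_H^0$, where $H=\mathbf 1_{[0,\infty)}$.

Sobolev embedding gives the crude bound $\sum_{\lambda_j\le\lambda}\varphi_j(x)^2=O(\lambda^{2n})$. So the sums converge uniformly, and changing the multiplier $f(\lambda-\tau)$ by $O((\lambda+\tau)^{-\infty})$ on $\tau\ge0$ changes both kernels by $O(\lambda^{-\infty})$.

If $\|f\|<\infty$, the substitution $\xi=(\lambda-s)\omega$ and dominated convergence in $s$ give
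$$
\lambda^{1-n}K_f^0(x,y)=\frac{\hat f(0)}{(2\pi)^n}\int_{S^{n-1}}e^{i\lambda d(x,y)\omega_1}\,d\omega+o(1).\tag{1}
$$

Define an operator on smooth even functions by
$$
LF(\tau)=-\frac{F'(\tau)}{2\tau}=-\frac12\int_0^1F''(s\tau)\,ds .
$$
For $\nu=0,1,2,\dots$, let $W_\nu(t,w)$ be the radial distribution in $w\in\mathbb R^n$ whose Fourier transform is $L^\nu\cos(t\tau)$, evaluated at $\tau=|\xi|$. Thus $W_0$ is the Euclidean wave kernel. These distributions are supported in $|w|\le|t|$, and they are given by the classical formula [H2, §17.4]
$$
W_\nu(t,w)=c_\nu\,t\,Y_{\nu-\frac{n+1}2}(t^2-|w|^2)\qquad(t>0).\tag{2}
$$
Here $c_\nu$ is a constant, and $Y_\alpha(s)=s_+^\alpha/\Gamma(\alpha+1)$ is defined for all $\alpha$ by analytic continuation. The distribution $Y_\alpha$ is homogeneous of degree $\alpha$, supported in $s\ge0$, and smooth for $s\neq0$.

**Hadamard's parametrix** ([H2, §17.4], [So2, Chapters 2–3], or the appendix). *There are smooth functions $a_\nu$ on $\{d(x,y)<2\delta\}$, with $a_0=1+O(d(x,y)^2)$, such that for every $k\ge1$ there is an $N$ with*
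$$
\cos(tP)(x,y)=\sum_{\nu=0}^N a_\nu(x,y)\,W_\nu(t,\exp_y^{-1}x)+e(t,x,y),\qquad |t|<\delta,\tag{3}
$$
*where $e(0,x,y)=0$ and $\partial_t^je$ is bounded for $j\le k$. The sum is understood to be zero when $d(x,y)\ge\delta$.*

## 3. Short times

**Lemma 1.** *Let $f(s)=\int_{-\infty}^s\rho$, where $\rho\in\mathcal S(-\delta,\delta)$. Then, for $d(x,y)\le\delta$,*
$$
K_f(x,y)-K_f^0(x,y)=O\big(d(x,y)\lambda^{n-1}+\lambda^{n-2}\big).
$$
*In particular, this holds for every $f\in\mathcal S(-\delta,\delta)$.*

*Proof.* The function $F(\tau)=f(\lambda-\tau)+f(\lambda+\tau)-f(+\infty)$ is even and Schwartz. On $\tau\ge0$ it equals $f(\lambda-\tau)+O((\lambda+\tau)^{-\infty})$. Since $F'(\tau)=\rho(\lambda+\tau)-\rho(\lambda-\tau)$, we have $F\in\mathcal S(-\delta,\delta)$ and $t\hat F(t)=O(1)$. Also
$$
|F^{(j)}(\tau)|\le C_j(1+|\tau-\lambda|)^{-n-1}\qquad(j\ge1,\ \tau\ge0).\tag{4}
$$
Insert (3) into $F(P)=\frac1{2\pi}\int\hat F(t)\cos(tP)\,dt$. As $e=O(|t|)$, the remainder contributes $O(1)$. Writing $r=d(x,y)$, we get
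$$
K_f=\sum_{\nu=0}^N a_\nu I_\nu+O(1),\qquad K_f^0=I_0+O(1),\qquad
I_\nu=\frac1{(2\pi)^n}\int (L^\nu F)(|\xi|)\,e^{ir\xi_1}d\xi .
$$
Let $\nu\ge1$. By (4), $L^\nu F(\tau)$ is $O(1)$ for $0\le\tau\le1$, and is $O\big(\tau^{-1}(1+|\tau-\lambda|)^{-n-1}\big)$ for $\tau\ge1$. Hence $I_\nu=O(\lambda^{n-2})$.

For $\nu=0$, one integration by parts in $\xi_1$ gives $r|I_0|\le\int|F'(|\xi|)|\,d\xi=O(\lambda^{n-1})$. Since $a_0-1=O(r^2)$, it follows that $(a_0-1)I_0=O(r\lambda^{n-1})$. ∎

Choose $f\in\mathcal S(-\delta,\delta)$ with $f\ge\mathbf 1_{[0,1]}$. For example, take $f(s)=2|\phi(\eta s)|^2$ with $\hat\phi\in C_c^\infty$, $\phi(0)=1$ and $\eta>0$ small. Lemma 1 gives
$$
\sum_{\lambda-1\le\lambda_j\le\lambda}\varphi_j(x)^2\le K_f(x,x)=O(\lambda^{n-1}).
$$
Sum this over unit intervals, and use $2|\varphi_j(x)\varphi_j(y)|\le\varphi_j(x)^2+\varphi_j(y)^2$. Together with polar coordinates for $K^0_f$, this shows that for every Schwartz function $f$ and all $x,y\in M$,
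$$
|K_f(x,y)|+|K_f^0(x,y)|\le C\|f\|\,\lambda^{n-1},\tag{5}
$$
with $C$ independent of $f$.

When $\hat f$ is supported at small positive times, $K_f$ is a spherical wave.

**Lemma 2.** *Let $f\in\mathcal S(0,\delta)$ and $k\ge1$. Then*
$$
K_f(x,y)=\lambda^{\frac{n-1}2}e^{i\lambda d(x,y)}A_\lambda(x,y)+O(\lambda^{-k}),
$$
*where the functions $A_\lambda$ are bounded in $C^\infty(M\times M)$ and supported in a fixed set $\{c\le d(x,y)\le\delta\}$ with $c>0$. In particular, $K_f=O(\lambda^{(n-1)/2})$.*

*Proof.* Choose $c>0$ with $\operatorname{supp}\hat f\subset(2c,\delta)$. Insert (3) into
$$
f(\lambda-P)+f(\lambda+P)=\frac1\pi\int e^{i\lambda t}\hat f(t)\cos(tP)\,dt .
$$
The kernel of $f(\lambda+P)$ is $O(\lambda^{-\infty})$. The remainder $e$ contributes $O(\lambda^{-k})$, by $k$ integrations by parts in $t$.

Put $r=d(x,y)\le\delta$ and $\alpha=\nu-\frac{n+1}2$. For $t>0$ we have $Y_\alpha(t^2-r^2)=(t+r)^\alpha Y_\alpha(t-r)$. By (2) and the substitution $t=r+s$, the $\nu$-th term is therefore a constant times $a_\nu e^{i\lambda r}B_\lambda(r)$, where
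$$
B_\lambda(r)=\int e^{i\lambda s}\,Y_\alpha(s)\,q(r,s)\,ds,\qquad q(r,s)=(r+s)\hat f(r+s)(2r+s)^\alpha .
$$
The function $q$ is smooth and compactly supported on $[0,\delta]\times\mathbb R$. Thus $B_\lambda(r)$, and each of its $r$-derivatives, is the value at $-\lambda$ of $\hat Y_\alpha$ convolved with a Schwartz function whose seminorms are bounded uniformly in $r$. Since $\hat Y_\alpha$ is homogeneous of degree $-\alpha-1\le\frac{n-1}2$, all of these are $O(\lambda^{(n-1)/2})$.

For $r$ near $\delta$, $q$ is supported in $s<0$, so $B_\lambda(r)=0$. For $r\le2c$, $q$ vanishes near $s=0$, so $Y_\alpha q$ is smooth and $B_\lambda(r)=O(\lambda^{-\infty})$. We may therefore multiply $B_\lambda$ by a smooth cutoff equal to $0$ for $r\le c$ and to $1$ for $r\ge2c$. Summing over $\nu$ proves the lemma. ∎

## 4. Long times

This is the only place where the hypothesis on $x_0$ is used.

**Lemma 3.** *Let $x_0$ be non self-focal. If $f=f_0f_1\cdots f_m$, with $m\ge1$ and all $f_i\in\mathcal S(0,\delta)$, then $K_f=o(\lambda^{n-1})$.*

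*Proof.* The geodesic loops at $x_0$ of length at most $(m+1)\delta$ sweep out the compact set
$$
Z=\{\exp_{x_0}(sv):\ 0\le s\le1,\ |v|\le(m+1)\delta,\ \exp_{x_0}v=x_0\}.
$$
It lies in the image, under the smooth map $\exp_{x_0}$, of the Lebesgue null set $\{0\}\cup\mathbb R_+\mathcal L\subset T_{x_0}M$. So $Z$ has volume zero. Given $\varepsilon>0$, choose $b\in C^\infty(M)$ with $b=1$ near $Z$ and $\|b\|_{L^2}\le\varepsilon$. With $h=f_1\cdots f_m$, write
$$
K_f(x,y)=\int_M K_{f_0}(x,z)\,b(z)\,K_h(z,y)\,dz+\int_M K_{f_0}(x,z)\,(1-b(z))\,K_h(z,y)\,dz=:J_1+J_2 .
$$

*Near the loops.* Orthonormality gives $\|K_h(\cdot,y)\|_{L^2}^2=K_{|h|^2}(y,y)$. By Cauchy–Schwarz, Lemma 2 and (5),
$$
|J_1|\le\sup|K_{f_0}|\cdot\|b\|_{L^2}\cdot K_{|h|^2}(y,y)^{1/2}\le C\varepsilon\lambda^{n-1},
$$
with $C$ independent of $\varepsilon$.

*Away from the loops.* Write $K_h$ as the composition of $K_{f_1},\dots,K_{f_m}$, and apply Lemma 2 with $k=mn$ to all $m+1$ factors. With $z_0=x$ and $z_{m+1}=y$, we obtain
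$$
J_2=\lambda^{\frac{(m+1)(n-1)}2}\int_{M^m}e^{i\lambda\ell}\,(1-b(z_1))\prod_{i=0}^mA_{i,\lambda}(z_i,z_{i+1})\,dz_1\cdots dz_m+O(1).
$$
Here
$$
\ell=d(z_0,z_1)+d(z_1,z_2)+\dots+d(z_m,z_{m+1})
$$
is the length of the broken geodesic with vertices $z_0,\dots,z_{m+1}$. For some $c>0$, the amplitude is supported in the compact set
$$
\Sigma=\{(z_0,\dots,z_{m+1}):\ z_1\in\operatorname{supp}(1-b),\ \ c\le d(z_i,z_{i+1})\le\delta\text{ for all }i\},
$$
and $\ell$ is smooth near $\Sigma$.

Let $\nabla$ denote the gradient in $(z_1,\dots,z_m)$. The $i$-th component of $\nabla\ell$ is the incoming unit tangent at $z_i$ minus the outgoing one. So $\nabla\ell=0$ means that the broken geodesic has no corners and is a geodesic. If also $z_0=z_{m+1}=x_0$, it is a loop of length at most $(m+1)\delta$. Then $z_1\in Z$, which is impossible on $\Sigma$.

By compactness, $|\nabla\ell|$ therefore has a positive lower bound on the part of $\Sigma$ where $x$ and $y$ lie in a small neighbourhood of $x_0$. For such $x,y$, integrate by parts repeatedly with $(i\lambda)^{-1}|\nabla\ell|^{-2}\,\nabla\ell\cdot\nabla$. The integral over $M^m$ is $O(\lambda^{-\infty})$, so $J_2=O(1)$, with a constant depending on $\varepsilon$.

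Since $n\ge2$, we conclude that $\limsup\lambda^{1-n}|K_f|\le C\varepsilon$. Let $\varepsilon\to0$. ∎

## 5. Proof of the theorem

Call $f$ *good* if $K_f-K_f^0=o(\lambda^{n-1})$. We must show that $H$ is good. Good functions form a vector space that is closed under complex conjugation. By (5), a Schwartz function is good if it is a $\|\cdot\|$-limit of good Schwartz functions.

**Step 1: every Schwartz function $f$ is good.** By density, we may assume that $\hat f$ has compact support. By a partition of unity in $t$ and by conjugation, which reflects the support of $\hat f$, it suffices to treat
$$
f\in\mathcal S(-\delta,\delta)\qquad\text{and}\qquad f\in\mathcal S\big(\tfrac{m\delta}2,\tfrac{m\delta}2+\delta\big),\quad m=1,2,\dots
$$
The first case is Lemma 1. For the second, fix $\phi\in\mathcal S(-\frac\delta2,\frac\delta2)$ with $\phi(0)=1$. For $0<\eta\le1$, the function
$$
f_\eta(s):=f(s)\,\phi(\eta s)^m=\big[e^{-im\delta s/2}f(s)\big]\,\big[e^{i\delta s/2}\phi(\eta s)\big]^m
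$$
is a product of $m+1$ elements of $\mathcal S(0,\delta)$. Lemma 3 gives $K_{f_\eta}=o(\lambda^{n-1})$. Since $\widehat{f_\eta}$ is supported in $(0,\infty)$, (1) gives $K^0_{f_\eta}=o(\lambda^{n-1})$. So $f_\eta$ is good. As $\|f_\eta-f\|\to0$ when $\eta\to0$, $f$ is good too.

**Step 2: $H$ is good.** Given $\varepsilon>0$, choose a smooth $h:\mathbb R\to[0,1]$ equal to $H$ outside $(-\varepsilon,\varepsilon)$. Take $\rho\in\mathcal S(-\delta,\delta)$ with $\int\rho=1$. Then $h(s)-\int_{-\infty}^s\rho$ is a Schwartz function, so $h$ is good by Lemma 1 and Step 1.

Choose $\psi\in C_c^\infty(\mathbb R)$ with $|H-h|\le\psi$ and $\int\psi\le3\varepsilon$. Estimating term by term,
$$
|K_{H-h}(x,y)|\le\tfrac12K_\psi(x,x)+\tfrac12K_\psi(y,y),\qquad |K^0_{H-h}(x,y)|\le K_\psi^0(x,x).
$$
By Step 1 applied to $\psi$, and by (1), both right-hand sides are at most $(C\varepsilon+o(1))\lambda^{n-1}$, where $C$ depends only on $n$. Since $h$ is good,
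$$
\limsup\lambda^{1-n}|R(x,y,\lambda)|\le2C\varepsilon .
$$
Letting $\varepsilon\to0$ proves the theorem. ∎

The scaling limit [CH1, Theorem 2] follows at once. Apply the theorem at $\lambda$ and $\lambda+1$, and use (1) with $f=\mathbf 1_{[-1,0)}$, to get
$$
\sum_{\lambda<\lambda_j\le\lambda+1}\varphi_j(x)\varphi_j(y)=\frac{\lambda^{n-1}}{(2\pi)^n}\int_{S^{n-1}}e^{i\lambda d(x,y)\omega_1}d\omega+o(\lambda^{n-1}).
$$

## Appendix: Hadamard's construction

For completeness we recall the classical proof of (3). Use normal coordinates $w=\exp_y^{-1}x$. Let $\Theta=\sqrt{\det(g_{ij})}=1+O(|w|^2)$ be the volume density. Let $\Delta_0\ge0$ and $\nabla$ be the Euclidean Laplacian and gradient in $w$. Gauss's lemma, $\sum_jg^{ij}w_j=w_i$, gives
$$
\Delta(aW)=a\,\Delta_0W+(\Delta a)W-2\Theta^{-1/2}\,\nabla(\Theta^{1/2}a)\cdot\nabla W
$$
for smooth $a$ and smooth radial $W$. By radial mollification, this also holds for radial distributions $W$.

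Taking Fourier transforms in $w$ shows that $(\partial_t^2+\Delta_0)W_0=0$ and that, for $\nu\ge1$,
$$
(\partial_t^2+\Delta_0)W_\nu=\nu W_{\nu-1},\qquad \nabla W_\nu=-\tfrac12\,w\,W_{\nu-1}.
$$
Define functions, smooth in $(x,y)$, by
$$
a_0=\Theta^{-1/2},\qquad a_\nu(w)=-\Theta^{-1/2}(w)\int_0^1s^{\nu-1}\,(\Theta^{1/2}\Delta a_{\nu-1})(sw)\,ds .
$$
Then $(\nu+w\cdot\nabla)(\Theta^{1/2}a_\nu)=-\Theta^{1/2}\Delta a_{\nu-1}$ for $\nu\ge1$, and hence
$$
(\partial_t^2+\Delta)(a_\nu W_\nu)=(\Delta a_\nu)W_\nu-(\Delta a_{\nu-1})W_{\nu-1},
$$
with the last term absent for $\nu=0$. By telescoping, $u=\sum_{\nu\le N}a_\nu W_\nu$ satisfies
$$
(\partial_t^2+\Delta)u=G:=(\Delta a_N)W_N,\qquad u(0)=\delta_y,\qquad\partial_tu(0)=0,
$$
where $\delta_y$ is the Dirac mass at $y$. This holds on all of $M$ for $|t|\le\delta$, because $u(t)$ is supported in $|w|\le|t|$.

Take $N=k+2n+1$. Since $\partial_t^jL^N\cos(t\tau)=O((1+|\tau|)^{j-N})$ for $|t|\le\delta$, the function $G$ is bounded in $C^{k+n}([-\delta,\delta]\times M)$, uniformly in $y$. Duhamel's formula gives
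$$
e(t)=\cos(tP)\delta_y-u(t)=-\int_0^t\frac{\sin(sP)}{P}\,G(t-s)\,ds .
$$
Thus $e(0)=0$, and for $j\le k$ the derivative $\partial_t^je$ is uniformly bounded in the Sobolev space $H^n(M)\subset C(M)$. ∎
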